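\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Hele-Shaw limit of a biofilm model]{The global Hele-Shaw limit of a
Cahn--Hilliard-type system with degenerate mobility and singular potential modeling biofilm growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A phase-field model for biofilm growth is shown to converge to a growth-driven Hele-Shaw problem. The model couples a Cahn--Hilliard equation with degenerate mobility, Flory--Huggins potential, and production term to a degenerate equation for the substrate. The limit of thin interfaces, large mobility, and long polymer chains is performed for weak solutions with well-prepared initial data in two and three space dimensions. It is valid until the biofilm fills the domain, and in particular through all topological changes. Neither smoothness of the limit nor convergence of the energies at positive times is assumed. In two dimensions, the admissible range of mobilities is optimal up to a logarithm. The main tool is a Heintze--Karcher-type inequality for diffuse interfaces, which bounds the pressure stored in microstructure by its interfacial energy.
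\end{abstract}

\keywords{Biofilms, Cahn--Hilliard equation, degenerate mobility, Hele-Shaw problem, sharp-interface limit, Heintze--Karcher inequality.}

\subjclass[2020]{35B25, 35K35, 35K65, 35R35, 76D27, 92C17.}

\maketitle

\section{Introduction}

There are two standard ways to describe a growing biofilm. In free-boundary models, the biomass has constant density, growth generates a pressure, and the pressure pushes the surface of the colony outwards. In phase-field models, the biomass fraction solves a Cahn--Hilliard-type equation, and the surface is a thin transition layer. The second description is convenient when colonies merge or enclose pockets of solvent, and it is expected to reproduce the first one when the layer is thin. In this paper, we prove this for the model whose solvability was established by Helmer and J\"ungel \cite{HeJu23}.

\subsection{Model setting}

The volume fraction $u$ of the biomass and the substrate concentration $v$ satisfy
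\begin{align}
 & \pa_t v-\diver((1-u)\na v)=-ug_0(v), \label{1.v}\\
 & \pa_t u-A\diver(M(u)\na\mu)=M(u)h_0(v),\qquad M(u)=u(1-u), \label{1.u}\\
 & \mu=-\eps^2\Delta u+F'(u)+N^{-1}(1+\log u)\quad\mbox{in }\Omega,\ t>0, \label{1.mu}
\end{align}
with $u(0)=u^0_\eps$ and $v(0)=v^0$. Here, $\eps$ is the interface width, $A$ is the ratio of the time scales of growth and osmotic relaxation, and $N$ is the polymerization index. We work on the torus $\Omega=(\R/\mathbb Z)^d$. Cubes with no-flux boundary conditions are included by even reflection.

The Flory--Huggins density is $N^{-1}u\log u+F(u)$, where
$$
 F(s)=(1-s)\log(1-s)+\lambda s(1-s)-\ell s .
$$
The constant $\ell$ has no effect on the dynamics. Let $\lambda>1/2$, so that $F$ is not convex. The function $sF'(s)-F(s)=-\log(1-s)-s-\lambda s^2$ has exactly one zero $b\in(0,1)$, which is the biomass fraction of the swollen gel. We choose $\ell$ such that $F(b)=0$. Since $(F(s)/s)'$ is negative on $(0,b)$ and positive on $(b,1)$, it follows that
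\begin{equation}\label{1.F}
 F(0)=F(b)=F'(b)=0,\quad F'(0)>0,\quad F''(b)>0,\quad F(s)\ge cs(s-b)^2\mbox{ on }[0,1].
\end{equation}
The free energy and its dissipation are
$$
 \cE(u)=A\int_\Omega\Big(\frac{\eps^2}{2}|\na u|^2+F(u)\Big)dx,\qquad
 \cD=\int_\Omega|j|^2dx,\qquad j=-A\sqrt{M(u)}\na\mu .
$$
An interface between the phases $u=0$ and $u=b$ has a surface tension of order $A\eps$.

The limit problem for the characteristic function $\chi(t)$ of the colony $E(t)$, the pressure $P$, and the substrate concentration $V$ reads as
\begin{align}
 & \pa_t\chi-\Delta P=(1-b)\chi h_0(V),\qquad P\ge0,\quad P(1-\chi)=0, \label{1.HS}\\
 & \pa_tV-\diver((1-b\chi)\na V)=-b\chi g_0(V). \label{1.V}
\end{align}
For smooth colonies, \eqref{1.HS} means that $-\Delta P=(1-b)h_0(V)$ in $E(t)$, that $P=0$ on $\pa E(t)$, and that $\pa E(t)$ moves with normal velocity $|\na P|$.

\subsection{State of the art}

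The growth law \eqref{1.HS} is that of the biofilm model of Dockery and Klapper \cite{DoKl01}, and in one dimension that of Wanner and Gujer \cite{WaGu86} for a single species. It is also a basic model for tumor growth. In this context, it was derived from second-order equations of porous-medium type in \cite{PQV14} and studied further in \cite{JKT23,MPQ17}. Phase-field models for biofilms go back to \cite{WaZh12,ZCW08}. Weak solutions to \eqref{1.v}--\eqref{1.mu} were constructed in \cite{HeJu23}, building on \cite{ElGa96}. The limit $\eps\to0$ is not considered there.

The sharp-interface limits of the Cahn--Hilliard equation with constant mobility were found formally in \cite{Peg89}. For $A=1/\eps$, the limit was justified for smooth interfaces in \cite{ABC94} and in a varifold formulation in \cite{Che96}. If the mobility vanishes in one phase, the same scaling leads formally to the one-phase Hele-Shaw flow with surface tension \cite{Gla03}. Convergence to weak solutions of this flow was proved in \cite{KrLa22}, and for a related Keller--Segel system in \cite{Mel23}, assuming that the energies converge. For $A=1$ and well-prepared data, convergence to a Stefan-type problem is known in one space dimension, for constant mobility \cite{BBMN12} and for linear mobility \cite{Del18}. These papers contain no growth term. Incompressible limits of degenerate Cahn--Hilliard models for living tissues have been studied for a relaxed system \cite{EPP22} and for radial steady states \cite{EPS22}. We are not aware of a derivation of the growth-driven flow \eqref{1.HS} from a fourth-order model in several dimensions. The proofs for second-order models use the maximum principle, which is not available for \eqref{1.u}.

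\subsection{Main result and key ideas}

Our hypotheses are as follows.

\begin{itemize}
\item[(A1)] Parameters: $d\in\{2,3\}$, $\lambda>1/2$, and $A=A_\eps$, $N=N_\eps$ satisfy
$$
 A\to\infty,\qquad A/N\to0,\qquad \eps A^{d-1}(\log A)^2\to0\qquad\mbox{as }\eps\to0 .
$$
\item[(A2)] Initial data: $0\le u_\eps^0\le1$, $0\le v^0\le1$, $\cE(u^0_\eps)\to0$, and $u_\eps^0\to b\mathrm{1}_{E^0}$ in $L^1(\Omega)$ for a measurable set $E^0$ with $|E^0|<1$.
\item[(A3)] Source terms: $g_0,h_0\in C^0([0,1])$ are nonnegative.
\end{itemize}

If $E^0$ has finite perimeter, mollifying $b\mathrm{1}_{E^0}$ at scale $\eps$ and adding $A^{-2}$ gives data satisfying (A2). We set $\Omega_T=\Omega\times(0,T)$. Recall that functions in $H^2(\Omega)$ are continuous, since $d\le3$.

\begin{definition}[Weak solution]\label{def.weak}\rm
A pair $(u,v)$ with $0\le u,v\le1$ is a weak solution to \eqref{1.v}--\eqref{1.mu} if the following holds for every $T>0$.
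\begin{enumerate}[\rm(i)]
\item $u\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$, and $u,v\in C^0([0,T];H^1(\Omega)')$ attain the initial data.
\item For a.e.\ $t$, we have $\mu\in H^1_{\rm loc}(\{0<u<1\})$ and $v\in H^1_{\rm loc}(\{u<1\})$. The fields $j$ and $I=\sqrt{1-u}\na v$, extended by zero, satisfy $j\in L^2(\Omega_T)$ and $\|I\|_{L^2(\Omega_T)}\le1$.
\item Equations \eqref{1.v} and \eqref{1.u} hold in the sense of distributions, with the fluxes $-\sqrt{1-u}\,I$ and $J=\sqrt{M(u)}\,j$.
\item For all $t\in[0,T]$, with $M(u)\mu:=0$ on $\{M(u)=0\}$,
\begin{equation}\label{1.ei}
 \cE(u(t))+\int_0^t\cD\,ds\le\cE(u(0))+\frac AN+A\int_0^t\int_\Omega h_0(v)M(u)\mu\,dxds .
\end{equation}
\end{enumerate}
\end{definition}

The term $A/N$ accounts for the part $N^{-1}u\log u$ of the free energy. The solutions constructed in \cite{HeJu23} are of this type; see Remark \ref{rem.ex}.

\begin{theorem}[Global Hele-Shaw limit]\label{thm.main}
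Let Assumptions (A1)--(A3) hold and let $(u_\eps,v_\eps)$ be weak solutions. Then there exist a subsequence, a time $T^*\in(0,\infty]$, a nondecreasing family of sets $(E(t))_{0\le t<T^*}$ with $E(0)=E^0$, and functions $P$, $V$ with the following properties for every $T<T^*$. We have $P,V\in L^2(0,T;H^1(\Omega))$, the triple $(\chi,P,V)$ with $\chi(t)=\mathrm{1}_{E(t)}$ solves \eqref{1.HS}--\eqref{1.V} in the sense of distributions with $V(0)=v^0$, and as $\eps\to0$,
\begin{align*}
 & u_\eps(t)\to b\chi(t)\ \mbox{ in }L^1(\Omega),\qquad \cE(u_\eps(t))\to0\qquad\mbox{for all }t\in[0,T],\\
 & v_\eps\to V,\qquad J_\eps\to-b\na P\qquad\mbox{strongly in }L^2(\Omega_T).
\end{align*}
If $T^*<\infty$, then the biofilm fills the domain: $|E(t)|\to1$ as $t\to T^*$.
\end{theorem}

The range of $A$ is discussed in Remark \ref{rem.range}. It is optimal up to the logarithm for $d=2$, but we do not expect it to be optimal for $d=3$.

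The main difficulty is to show that the energy stays small. Growth supplies energy at a rate of order one, so \eqref{1.ei} gives at best $\cE\le C$. This bound allows for an interfacial area of order $1/(A\eps)\to\infty$. For instance, the biomass could form a foam of droplets of radius $A\eps$. Such a foam carries a pressure of order one without any dissipation, and it violates the condition $P(1-\chi)=0$. We have to prove that growth does not create it.

The idea is best seen for a smooth set $E$ on whose boundary the pressure $p$ equals $\sigma$ times the mean curvature. If $p$ is a positive constant, the distance $\rho$ to the boundary satisfies
\begin{equation}\label{1.HK}
 -\Delta\rho\ge p/\sigma\quad\mbox{in }E .
\end{equation}
This is the differential inequality behind the Heintze--Karcher theorem \cite{HeKa78}. It has two consequences. First, $\rho\le C\sigma/p$, so the pressure is small at the edge of any thick part of $E$. Second, integration gives $p|E|\le\sigma|\pa E|$, so the pressure in the thin parts is bounded by the surface energy.

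We prove a version of \eqref{1.HK} for an arbitrary diffuse profile $u$ with finite dissipation (Lemma \ref{lem.HK}). The role of $\rho$ is played by the largest $1$-Lipschitz function below $q^{-1}(\widehat u)$, where $q$ is the planar interface profile and $\widehat u$ is a small correction of $u$. The correction removes the roughness of $\mu$ and keeps the contact points away from the degeneracy at $u=0$. As a result, the pressure splits into a part $\pi$, which is supported in the biomass and almost belongs to $H^1(\Omega)$, and a remainder bounded by $C\cE$ plus small errors (Proposition \ref{prop.pi}). In the limit, the work done by growth against $\pi$ is balanced by the dissipation, and Gronwall's lemma yields $\cE\to0$.

Several ingredients have predecessors. Comparison with the planar profile composed with a distance function is classical for second-order phase-field equations \cite{ESS92,Sav09}, and it was used for chemical potentials in Sobolev spaces in \cite{RoTo08}. The final energy-dissipation argument is in the spirit of \cite{SaSe04}.

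In Section \ref{sec.inner}, we derive estimates at the scale of the interface. The pressure $\pi$ is constructed in Section \ref{sec.pressure}. Section \ref{sec.unif} contains the bounds uniform in $\eps$, and Section \ref{sec.limit} the passage to the limit.

\section{Estimates at the scale of the interface}\label{sec.inner}

Time plays no role in this section and the next. We fix $u\in H^2(\Omega)$ with $0\le u\le1$, $\mu\in H^1_{\rm loc}(\{0<u<1\})$, and $j\in L^2(\Omega)$, and we assume that $N\ge1$. We measure lengths in units of $\eps$, regard all functions as periodic functions on $\R^d$, and write $\av{f}$ for the mean value of $f$. In the new variables,
$$
 \mu=-\Delta u+F'(u)+N^{-1}(1+\log u),\quad j_1:=-\sqrt{M(u)}\na\mu,\quad e:=\tfrac12|\na u|^2+F(u),
$$
and
\begin{equation}\label{2.scal}
 \av{e}=\cE/A,\qquad\av{|j_1|^2}=\eps^2\cD/A^2 .
\end{equation}
In these two sections, the constants $c,C>0$ depend only on $\lambda$ and $d$. We denote by $f^*$ the Hardy--Littlewood maximal function of $f$, and we set $w=|\na u|/\sqrt{M(u)}$ on $\{0<u<1\}$ and $w=0$ elsewhere. Note that $\na u=0$ and $\Delta u=0$ a.e.\ on $\{M(u)=0\}$.

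\subsection{Second derivatives}

The first lemma states that $\Delta u$ is bounded up to an error controlled by the dissipation. It is related to the square-root estimates of \cite{LiVi95} and to Bernis' inequalities \cite{Ber96}.

\begin{lemma}[Bound for the Laplacian]\label{lem.lap}
There exists a function $\Lambda\ge0$ such that $|\Delta u|\le 2\lambda+1+\Lambda$ and such that $\omega:=|j_1|+\Lambda(1+w)$ satisfies $\av{\omega^2}\le C\av{|j_1|^2}$.
\end{lemma}

\begin{proof}
{\em Step 1: Gradient bound.} Green's representation formula in $B_r(x)$ and $u\ge0$ give, for a.e.\ $x$ and all $r>0$,
$$
 |\na u(x)|\le\frac{d}{r|\pa B_r|}\int_{\pa B_r(x)}u\,dS+Cr(\Delta u)^*(x)\le\frac{d}{r}u(x)+Cr(\Delta u)^*(x).
$$
We optimize in $r$ and argue in the same way for $1-u$. This yields
\begin{equation}\label{2.w}
 w^2\le C(\Delta u)^*\in L^2_{\rm loc}(\R^d).
\end{equation}

{\em Step 2: Integral bound.} Set $\nu=-\Delta u+\lambda(1-2u)$ and $\Lambda=(|\nu|-\lambda-1)_+$. The pointwise bound for $\Delta u$ is clear, and $-\Delta u\operatorname{sign}\nu\ge1+\Lambda$ on $\{\Lambda>0\}$. Since $\mu-\nu$ is an increasing function of $u$, we have $\na\nu\cdot\na u\le|j_1|w$ in $\{0<u<1\}$.

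For $k>0$, let $\Lambda_k=\min\{\Lambda,k\}$ and $\gamma(\nu)=\Lambda\Lambda_k\operatorname{sign}\nu$, so that $0\le\gamma'(\nu)\le2\Lambda_k$. Let $\beta_s\in C_0^\infty(0,1)$ satisfy $0\le\beta_s\le1$, $\beta_s=1$ on $\{M\ge s\}$, and $|\beta_s'|\le C/M$. We multiply $-\Delta u$ by $\gamma(\nu)\beta_s(u)$ and integrate by parts. The term containing $\beta_s'$ is bounded by $Ck\av{\Lambda w^2\mathrm{1}_{\{0<M(u)<s\}}}$, which vanishes as $s\to0$. Therefore,
$$
 S_k:=\av{(1+\Lambda)\Lambda\Lambda_k}\le2\av{|j_1|^2}^{1/2}\av{\Lambda_k^2w^2}^{1/2}.
$$
Let $\Theta(t)=t^2\min\{t,k\}$. By \eqref{2.w} and $\Lambda\le\Lambda^*$, we have $\Lambda_k^2w^2\le C\Lambda_k^2+C\Theta(\Lambda^*)$. The weak-type maximal inequality and $\Theta'(t)\le3t\min\{t,k\}$ show that
$$
 \av{\Theta(\Lambda^*)}\le C\Big\langle\Lambda\int_0^{2\Lambda}\frac{\Theta'(t)}{t}dt\Big\rangle\le C\av{\Theta(\Lambda)} .
$$
Hence $\av{\Lambda_k^2w^2}\le CS_k$. As $S_k$ is finite, we obtain $S_k\le C\av{|j_1|^2}$, and the limit $k\to\infty$ gives the result.
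\end{proof}

Since $(1-s)F'(s)$ is bounded, the lemma implies that
\begin{equation}\label{2.Mmu}
 M(u)\mu\le Cu+\Lambda .
\end{equation}

\subsection{Truncation of the chemical potential}

Next, we remove the degeneracy at $u=1$.

\begin{lemma}[Truncated chemical potential]\label{lem.m}
There exist constants $K,c_*>0$ and functions $m\in H^1_{\rm loc}(\{u>0\})$ and $\vartheta\in H^1_{\rm loc}(\R^d)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item It holds that $m\le K$, $|\na m|\le C\omega/\sqrt u$, and $m\le\mu$ on $\{0<u\le b\}$.
\item On $\{u>b/2\}$, we have $m\ge-C-\Lambda$ and
$$
 |\na m|\le\frac{|j_1|}{\sqrt{M(b)}}+C|u-b|\omega,\qquad M(u)\mu\le\big(M(b)+C|u-b|\big)m_++C\Lambda .
$$
\item It holds that $0\le\vartheta\le1$, $|\na\vartheta|\le C\omega$, $\vartheta=0$ on $\{u\le b/2\}$, and $\vartheta=1$ on $\{u\ge1-c_*\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=2\lambda+4+\max_{[0,b]}F'$. Choose $c_*$ such that $1-2c_*>\max\{b,1/2\}$ and $F'\ge K+2\lambda+1$ on $[1-2c_*,1)$. By Lemma \ref{lem.lap},
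\begin{equation}\label{2.K}
 \mu\le K-2+\Lambda\ \mbox{ if }0<u\le b,\qquad\mu\ge K-\Lambda\ \mbox{ if }1-2c_*\le u<1 .
\end{equation}
Let $\beta_1,\beta_2$ be smooth with values in $[0,1]$, where $\beta_1=1$ on $[0,1-2c_*]$, $\beta_1=0$ on $[1-c_*,1]$, $\beta_2=0$ on $[0,b/2]$, and $\beta_2=1$ on $[b,1]$. We define
$$
 m=K-\beta_1(u)(K-\mu)_+,\qquad\vartheta=\beta_2(u)(m-K+1)_+ .
$$
By \eqref{2.K}, the terms containing $\beta_1'$ in $\na m$ and $\beta_2'$ in $\na\vartheta$ are bounded by $C\Lambda|\na u|$. This gives (i), (iii), and the gradient bound in (ii). The lower bound follows from $m\ge\min\{\mu,K\}$.

If $\mu\le K$, the last inequality in (ii) holds because $\mu\le m$. If $\mu>K$, then $m=K$, and either $\Lambda\ge1$ or $F'(u)\ge\max_{[0,b]}F'+1$. In the second case, $u-b\ge c$. In both cases, we conclude by \eqref{2.Mmu}.
\end{proof}

\section{Construction of the pressure}\label{sec.pressure}

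We fix an even mollifier $\zeta\ge0$ supported in $B_1$ and write $\zeta_s=s^{-d}\zeta(\cdot/s)$. The aim of this section is the following result, which is stated in the original variables.

\begin{proposition}[Decomposition of the pressure]\label{prop.pi}
There exists $R_0=R_0(\lambda,d)$ such that the following holds. Let $R_0\le R\le\min\{N,1/\eps\}$ and $\delta=\eps R^d(\log R)^2/A$. Then there are a Lipschitz continuous function $\pi$ and nonnegative functions $z_1,z_2\in L^1(\Omega)$ such that $0\le\pi\le KA$, $\pi=0$ on $\{u\le b/2\}$, and
\begin{align}
 |\na\pi|&\le M(b)^{-1/2}\zeta_\eps*|j|+z_1, & \|z_1\|_{L^1(\Omega)}&\le C\delta\cD+C(\cE\cD/A)^{1/2}, \label{3.grad}\\
 AM(u)\mu&\le\big(M(b)+C|u-b|\big)\pi+z_2, & \|z_2\|_{L^1(\Omega)}&\le C(\cE+A/R+\delta\cD). \label{3.prod}
\end{align}
\end{proposition}

\subsection{A distance function for diffuse interfaces}

We return to the rescaled variables and assume that $R$ is large. The errors are measured by
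$$
 G=(\log R)\,\omega^*,\qquad\tau=R^{-1}+R\,\kappa_R*G^2,\qquad\kappa_R(x)=\exp\big(-\sqrt{1+|x|^2/R^2}\big).
$$
We have $\tau\ge2(\kappa_R*G^2)^{1/2}$, $|\na\tau|\le\kappa_R*G^2\le\tau/R$, and $|D^2\tau|\le C\tau/R^2$. In particular,
\begin{equation}\label{3.tau}
 \tau(x)\le\exp(|x-y|/R)\tau(y),\qquad\|G\|_{L^2(B_{4R}(y))}\le C\tau(y).
\end{equation}
The maximal inequality, Lemma \ref{lem.lap}, and \eqref{2.scal} give $\av{G^2}\le C(\log R)^2\eps^2\cD/A^2$. Since $d\ge2$ and $\eps R\le1$, it follows that
\begin{equation}\label{3.mean}
 R\av{G}\le C\av{\tau},\qquad A\av{\tau}\le A/R+C\delta\cD,\qquad\eps^{-1}A\av{|\na\tau|}\le C\delta\cD .
\end{equation}

The corrected profile is
$$
 \widehat u=u+\varphi+C_2\tau,\qquad\varphi=C_1(1-\Delta)^{-1}G,
$$
with constants $C_1,C_2\ge1$ to be chosen. The kernel of $(1-\Delta)^{-1}$ is positive, square integrable, and decays exponentially. Thus, the Cauchy--Schwarz inequality gives $0\le\varphi\le CC_1\tau$. The function $\widehat u$ is positive and belongs to $H^2_{\rm loc}(\R^d)$.

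Let $\Phi(s)=\int_0^s(2F(r))^{-1/2}dr$ for $0\le s<b$ and $\Phi(s)=\infty$ for $s\ge b$. By \eqref{1.F}, its inverse $q:[0,\infty)\to[0,b)$ is well defined. It satisfies
$$
 q'=\sqrt{2F(q)},\qquad q''=F'(q),\qquad q(0)=q'(0)=0,\qquad q(t)\ge ct^2\ \mbox{ for }t\le1 .
$$
We define the $1$-Lipschitz function
$$
 \rho(y)=\min\Big\{3R,\ \inf_{x\in\R^d}\big(\Phi(\widehat u(x))+|x-y|\big)\Big\}.
$$
By construction,
\begin{equation}\label{3.below}
 \widehat u(z)\ge q\big(\rho(y)-|z-y|\big)\quad\mbox{for }|z-y|\le\rho(y).
\end{equation}

Fix $t_0\in(0,1]$ such that $q(t_0)\le b/2$ and $q'\ge2q$ on $[0,t_0]$. Fix $\rho_1\ge4$ such that $q(\rho_1/2-1)>3b/4$ and $F'<0$ on $[q(\rho_1),b)$. We call a point $y$ {\em regular} if $\tau(y)<\tau_0$, where $\tau_0=\tau_0(C_1,C_2)\le1$ is so small that
\begin{equation}\label{3.reg}
 \widehat u-u\le q(t_0)/2\le b/4\quad\mbox{in }B_{4R}(y)\mbox{ for all regular }y .
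\end{equation}
Finally, we set
$$
 \bar m=\zeta*\big(m\mathrm{1}_{\{u>b/2\}}\big),\qquad p=\bar m-C_3\tau,\qquad C_3\ge K/\tau_0 .
$$
The function $p$ is smooth, and every point with $p>0$ is regular. The constants are chosen in the order $C_1$, $C_2$, $\tau_0$, $C_3$ in the proof of Lemma \ref{lem.HK}, and they depend only on $\lambda$ and $d$.

We use the following potential estimate \cite[Lemma 7.16]{GiTr01}. Let $B$ be a ball of radius $r$ and let $f_B$ be the mean of a Sobolev function $f$ over $B$. For a.e.\ $x$ at distance at most $2r$ from the center,
\begin{equation}\label{3.GT}
 |f(x)-f_B|\le C\int_{H}|\na f(z)|\,|z-x|^{1-d}dz,
\end{equation}
where $H$ is the convex hull of $B\cup\{x\}$.

\begin{lemma}[Oscillation of the chemical potential]\label{lem.osc}
Let $y$ be regular with $\rho(y)\ge\rho_1$, and let $B=B_{\rho(y)/2}(y)$. Then $u>b/2$ in the closure of $B_{\rho(y)/2+1}(y)$ and
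$$
 |\bar m(y')-m_B|\le C\tau(y)\quad\mbox{for all }y'\in B .
$$
Moreover, $\na\bar m(y)=\zeta*\na m(y)$, and $|m(y)-\bar m(y)|\le CG(y)$ for a.e.\ such $y$.
\end{lemma}

\begin{proof}
The lower bound for $u$ follows from \eqref{3.below} and \eqref{3.reg}. Hence $|\na m|\le C\omega$ in $B_{\rho(y)/2+1}(y)$. We average \eqref{3.GT} over $x\in B_1(y')$ and use \eqref{3.tau}:
$$
 |\bar m(y')-m_B|\le C\int_{B_{2R}(y)}\frac{\omega(z)\,dz}{(1+|z-y'|)^{d-1}}\le C\sqrt{\log R}\,\|\omega\|_{L^2(B_{2R}(y))}\le C\tau(y).
$$
The last claim follows in the same way from \eqref{3.GT} for the ball $B_1(y)$.
\end{proof}

The next lemma is the diffuse version of \eqref{1.HK}.

\begin{lemma}[Heintze--Karcher-type inequality]\label{lem.HK}
The constants can be chosen such that, in the sense of distributions,
$$
 -\Delta\rho\ge cp\quad\mbox{in }\mathcal U:=\{p>0,\ \rho_1<\rho<3R\}.
$$
\end{lemma}

\begin{proof}
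Since $p$ is smooth, it suffices to prove the inequality in the viscosity sense. Let $y\in\mathcal U$ and let $x$ attain the infimum in the definition of $\rho(y)$. We write
$$
 D(z)=\rho(y)-|z-y|,\qquad t=D(x)>0,\qquad B=B_{\rho(y)/2}(y).
$$
Then $\widehat u(x)=q(t)\in[1/R,b)$. In Steps 1 and 2, the constants $c$, $c_1$, and $C$ do not depend on $C_1$, $C_2$, or $C_3$.

{\em Step 1: The contact point is not degenerate.} We claim that
\begin{equation}\label{3.c1}
 C_2\tau(x)\le(1-c_1)q(t)
\end{equation}
for some $c_1\in(0,1/2]$. For $t\ge t_0$, this follows from \eqref{3.reg}. Let $t<t_0$, so that $|x-y|\ge3$. The function $a=u+\varphi$ is nonnegative, and in $B_1(x)$,
$$
 \Delta a\le2\lambda+1+\Lambda+\varphi-C_1G\le2\lambda+2 .
$$
By \eqref{3.below}, $a$ is touched from below at $x$ by $q(D_+)-C_2\tau$. The second derivatives of this function are bounded by $C$ in $B_1(x)$. Since $C_2\tau(x)\le q(t)$, its gradient $\xi$ at $x$ satisfies
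$$
 C\ge|\xi|\ge q'(t)-q(t)\ge q'(t)/2\ge c\sqrt{q(t)} .
$$
Together with $a\ge0$, this gives $a(x+h)\ge(\xi\cdot h)_+-C|h|^2$ for $|h|\le1$. The mean-value inequality in $B_r(x)$ then yields $a(x)\ge c|\xi|r-Cr^2$ for $r\le1$. Taking for $r$ a small multiple of $|\xi|$, we find that $a(x)\ge c_1q(t)$. This is \eqref{3.c1}, because $a(x)=q(t)-C_2\tau(x)$.

{\em Step 2: The chemical potential near the contact point.} Let $x'$ be close to $x$ and let $H$ be the convex hull of $B\cup\{x'\}$. The concavity of $D$ shows that
$$
 D(z)\ge\min\{D(x'),\rho(y)/2\},\qquad D(z)\ge|z-x'|/3\qquad\mbox{for }z\in H .
$$
If $D(z)\ge1$, then $u(z)\ge q(1)/2$ by \eqref{3.below} and \eqref{3.reg}. If $D(z)<1$, then $|z-x|\le4$ and $D(z)\ge D(x')$. In this case, \eqref{3.tau} and \eqref{3.c1} give
$$
 \widehat u(z)-u(z)\le\Big(1+\frac{CC_1}{C_2}\Big)\exp(4/R)(1-c_1)q(t)\le\Big(1-\frac{c_1}{4}\Big)q(D(x')),
$$
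provided that $C_2/C_1$ and $R$ are large and $x'$ is close enough to $x$. Hence $u(z)\ge c_1q(D(z))/4$, where $q(D(z))\ge q(t)/2\ge1/(2R)$. In both cases,
$$
 \sqrt{u(z)}\ge c\min\{1,|z-x'|+R^{-1/2}\}\quad\mbox{for }z\in H .
$$
We insert this into \eqref{3.GT} and use Lemma \ref{lem.m}(i):
$$
 |m(x')-m_B|\le C\int_H\frac{\omega(z)\,dz}{|z-x'|^{d-1}\min\{1,|z-x'|+R^{-1/2}\}} .
$$
A dyadic decomposition bounds the integral over $\{|z-x'|<1\}$ by $C(\log R)\omega^*(x')$. The remaining part is at most $C\tau(y)$, as in Lemma \ref{lem.osc}. Thus, for a.e.\ $x'$ near $x$,
\begin{equation}\label{3.near}
 m(x')\ge\bar m(y)-CG(x')-C\tau(y).
\end{equation}
We take for $C_1\ge1$ the constant in front of $G(x')$, and then fix $C_2$ and $\tau_0$ as required above.

{\em Step 3: Equation for $\widehat u$.} Near $x$, we have $0<u\le\widehat u<b$ and therefore $\mu\ge m$. We use \eqref{3.near}, the bounds $1/N\le1/R\le\tau$ and $\widehat u-u\le C\tau$, and the Lipschitz continuity of $F'$ on $[0,b]$:
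\begin{align*}
 \Delta\widehat u&\le F'(u)+N^{-1}-\mu+\varphi-C_1G+C_2\Delta\tau\\
 &\le F'(\widehat u)-\bar m(y)+C\tau(y)\le F'(\widehat u)-p(y)
\end{align*}
a.e.\ near $x$, if $C_3$ is large enough. The right-hand side is continuous. By the mean-value inequality, every $C^2$ function $Z$ touching $\widehat u$ from below at $x$ satisfies
\begin{equation}\label{3.visc}
 \Delta Z(x)\le F'(q(t))-p(y).
\end{equation}

{\em Step 4: Conclusion.} Let $\psi\in C^2$ touch $\rho$ from below at $y$. For small $h$,
$$
 \Phi(\widehat u(x+h))\ge\rho(y+h)-|x-y|\ge\psi(y+h)-|x-y|,
$$
with equality at $h=0$. So $Z(x+h)=q(\psi(y+h)-|x-y|)$ touches $\widehat u$ from below at $x$, and
$$
 \Delta Z(x)=F'(q(t))|\na\psi(y)|^2+q'(t)\Delta\psi(y).
$$
We have $|\na\psi(y)|\le1$, since $\rho$ is $1$-Lipschitz. If $x\ne y$, then $\rho$ decreases with unit speed from $y$ towards $x$, and hence $|\na\psi(y)|=1$. If $x=y$, then $t>\rho_1$ and $F'(q(t))<0$. In both cases, $F'(q(t))|\na\psi(y)|^2\ge F'(q(t))$, and \eqref{3.visc} gives $q'(t)\Delta\psi(y)\le-p(y)$. Because of $0<q'(t)\le C$, we obtain $-\Delta\psi(y)\ge cp(y)$.
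\end{proof}

\subsection{Thick and thin parts of the biomass}

We now derive the two consequences of \eqref{1.HK} that were mentioned in the introduction.

\begin{lemma}[Pressure at the edge of the thick part]\label{lem.edge}
There exists $C_4>0$ such that $p<C_4\tau$ on $\{\rho=R\}$.
\end{lemma}

\begin{proof}
Suppose that $\rho(y)=R$ and $p(y)\ge C_4\tau(y)$. Lemma \ref{lem.osc} and \eqref{3.tau} imply that $p\ge(C_4-C)\tau(y)\ge(C_4-C)/R$ in $B=B_{R/2}(y)$, provided that $C_4>C$. For $R\ge2\rho_1$, we therefore have $B\subset\mathcal U$. By Lemma \ref{lem.HK}, $\rho(y)$ exceeds the mean of $\rho$ over $\pa B$ by at least $c(C_4-C)R$. For large $C_4$, this contradicts the Lipschitz bound for $\rho$.
\end{proof}

\begin{lemma}[Pressure in the thin part]\label{lem.thin}
Let $\bar e(y)=e(y)+\int_{B_{\rho_1+2}(y)}e\,dz$. Then $u\le C\bar e$ at a.e.\ regular point with $\rho\le\rho_1+1$, and
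$$
 \av{p_+\mathrm{1}_{\{\rho_1+1\le\rho\le R\}}}\le C\av{e}+C\av{\tau}.
$$
\end{lemma}

\begin{proof}
Let $y$ be regular with $\rho(y)\le\rho_1+1$, and set $b'=q(\rho_1+1)<b$. If $u(y)\le b'$, then $u(y)\le CF(u(y))$ by \eqref{1.F}. Otherwise, we note that $u\le\widehat u\le b'$ at some point within distance $\rho_1+1$ of $y$, so $u$ takes the value $b'$ within this distance. By Lemma \ref{lem.lap} and \eqref{3.tau}, $u$ is bounded in $H^2(B_{\rho_1+2}(y))$ and hence uniformly H\"older continuous there. Thus $\int_{B_{\rho_1+2}(y)}F(u)dz\ge c$, which proves the first claim.

Let $\theta$ be piecewise linear with $\theta=0$ outside $(\rho_1,2R)$ and $\theta=1$ on $[\rho_1+1,R]$, increasing on $[\rho_1,\rho_1+1]$ and decreasing on $[R,2R]$. The Lipschitz function $\xi=\theta(\rho)\min\{1,Rp_+\}$ vanishes outside $\mathcal U$. We use $(\xi-s)_+$ as a test function in Lemma \ref{lem.HK} and let $s\to0$. The interval on which $\theta$ decreases gives a nonpositive contribution, so
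$$
 c\av{p\xi}\le\av{\na\rho\cdot\na\xi}\le\av{\mathrm{1}_{\mathcal U\cap\{\rho<\rho_1+1\}}}+R\av{\mathrm{1}_{\mathcal U}|\na p|}.
$$
Since $u>b/2$ in $\mathcal U$, the first claim bounds the first term by $C\av{e}$. In $\mathcal U$, we have $|\na p|\le C\zeta*\omega+C\tau/R$. Hence, by \eqref{3.mean}, the second term is at most $C\av{\tau}$. It remains to observe that $p_+\le p\min\{1,Rp_+\}+1/R$ and $1/R\le\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.pi}]
We define
$$
 \pi=A(p-C_4\tau)_+\mathrm{1}_{\{\rho>R\}} .
$$
By Lemma \ref{lem.edge}, $\pi$ vanishes near $\{\rho=R\}$, so it is Lipschitz continuous. Clearly, $\pi\le KA$. If $\pi(y)>0$, then Lemma \ref{lem.osc} applies and $u>b/2$ in $B_1(y)$. Therefore, Lemma \ref{lem.m}(ii) gives
$$
 A^{-1}|\na\pi|\le M(b)^{-1/2}\zeta*|j_1|+C\zeta*\big(\mathrm{1}_{\{u>b/2\}}|u-b|\omega\big)+C|\na\tau| .
$$
We have $|u-b|^2\le CF(u)$ on $\{u>b/2\}$. Returning to the original variables and using \eqref{2.scal} and \eqref{3.mean}, we obtain \eqref{3.grad}.

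For \eqref{3.prod}, we distinguish three cases. At points that are not regular, \eqref{2.Mmu} gives $M(u)\mu\le C\tau+G$. At regular points with $\rho\le\rho_1+1$, \eqref{2.Mmu} and Lemma \ref{lem.thin} give $M(u)\mu\le C\bar e+G$. At regular points with $\rho>\rho_1+1$, we apply Lemma \ref{lem.m}(ii) together with the estimate
$$
 m_+\le\pi/A+p_+\mathrm{1}_{\{\rho\le R\}}+C\tau+CG,
$$
which follows from Lemma \ref{lem.osc}. Thus, the pointwise inequality in \eqref{3.prod} holds with
$$
 z_2=CA\big(\bar e+\tau+G+p_+\mathrm{1}_{\{\rho_1+1\le\rho\le R\}}\big).
$$
The bound for $z_2$ is a consequence of Lemma \ref{lem.thin}, \eqref{2.scal}, and \eqref{3.mean}.
\end{proof}

\section{Uniform estimates}\label{sec.unif}

From now on, we use the original variables. By (A1), we can choose $R=R_\eps$ such that $R/A\to\infty$ slowly enough to have $R\le N$ and $\delta\to0$. Then also $\eps R\le\delta\le1$ for small $\eps$. For a.e.\ $t$, let $\pi_\eps$, $z_{1,\eps}$, $z_{2,\eps}$, and $\vartheta_\eps$ be the functions associated with $u_\eps(t)$ by Proposition \ref{prop.pi} and Lemma \ref{lem.m}. They are given by explicit formulas and are measurable in $(x,t)$. We write $\cE_\eps(t)=\cE(u_\eps(t))$ and denote the dissipation by $\cD_\eps(t)$.

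The masses $\int_\Omega u_\eps(t)dx$ are nondecreasing and uniformly Lipschitz continuous in $t$. Along a subsequence, they converge locally uniformly to a function $\mathsf m(t)$ with $\mathsf m(0)=b|E^0|<b$. We set
$$
 T^*=\sup\{t\ge0:\mathsf m(t)<b\}\in(0,\infty]
$$
and fix $T<T^*$. The constants may now also depend on $T$, $b-\mathsf m(T)$, $g_0$, and $h_0$, and $\eps$ is assumed to be small.

\begin{lemma}[Energy and pressure bounds]\label{lem.unif}
It holds that
$$
 \sup_{0\le t\le T}\cE_\eps(t)+\int_0^T\cD_\eps dt+\int_0^T\|\na\pi_\eps\|_{L^1(\Omega)}dt\le C .
$$
Moreover, $|\{u_\eps(t)\le b/2\}|\ge c$ for all $t\le T$, and $\pi_\eps$ is the sum of a sequence that is bounded in $L^2(0,T;L^{3/2}(\Omega))$ and a sequence that tends to zero in $L^1(0,T;L^{3/2}(\Omega))$.
\end{lemma}

\begin{proof}
By \eqref{1.F},
$$
 b|\{u_\eps(t)>b/2\}|\le\int_\Omega u_\eps(t)dx+C(\cE_\eps(t)/A)^{1/2}.
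$$
Since $\mathsf m(T)<b$, there is $c_0>0$ such that $|\{u_\eps(t)\le b/2\}|\ge c_0$ whenever $\cE_\eps(t)\le c_0A$. At these times, $\pi_\eps$ vanishes on a set of measure $c_0$, and the Sobolev--Poincar\'e inequality applies. At all other times, $\pi_\eps\le KA\le C\cE_\eps$. With $\delta'=\delta+1/A\to0$, we deduce from \eqref{3.grad} that
\begin{equation}\label{4.pi}
 \|\pi_\eps\|_{L^{3/2}(\Omega)}+\|\na\pi_\eps\|_{L^1(\Omega)}\le C\big(\cE_\eps+\cD_\eps^{1/2}+\delta'\cD_\eps\big).
\end{equation}
We insert \eqref{3.prod} and \eqref{4.pi} into \eqref{1.ei}, using $h_0\ge0$, and absorb the dissipation:
$$
 \cE_\eps(t)+\frac12\int_0^t\cD_\eps ds\le C+C\int_0^t\cE_\eps ds .
$$
Gronwall's lemma and \eqref{4.pi} give the uniform bounds. In particular, $\cE_\eps\le c_0A$ on $[0,T]$. The decomposition of $\pi_\eps$ follows from \eqref{4.pi} by separating the times with $\cD_\eps\le(\delta')^{-2}$ from the remaining ones.
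\end{proof}

The fluxes $J_\eps=\sqrt{M(u_\eps)}j_\eps$ are bounded in $L^2(\Omega_T)$, so $\pa_tu_\eps$ and $\pa_tv_\eps$ are bounded in $L^2(0,T;H^1(\Omega)')$. By the Arzel\`a--Ascoli theorem and Lemma \ref{lem.unif}, we have, up to a subsequence,
\begin{align*}
 u_\eps\to U,\quad v_\eps\to V&\quad\mbox{in }C^0([0,T];H^1(\Omega)'),\\
 J_\eps\rightharpoonup J,\quad|j_\eps|\rightharpoonup\bar\jmath&\quad\mbox{weakly in }L^2(\Omega_T),\\
 \pi_\eps\rightharpoonup\Pi&\quad\mbox{weakly in }L^1(\Omega_T),
\end{align*}
where $0\le\Pi\in L^2(0,T;L^{3/2}(\Omega))$. Since $\int_\Omega F(u_\eps(t))dx\le C/A$, it holds that
\begin{equation}\label{4.wells}
 u_\eps(t)(b-u_\eps(t))\to0\quad\mbox{in }L^2(\Omega),\mbox{ uniformly in }t\in[0,T].
\end{equation}
In particular, $0\le U(t)\le b$ for all $t$.

\begin{lemma}[Compactness of the substrate concentration]\label{lem.v}
We have $v_\eps\to V$ strongly in $L^2(\Omega_T)$ and $V\in L^2(0,T;H^1(\Omega))$. Furthermore, $\vartheta_\eps\to0$ strongly and $(1-\vartheta_\eps)\na v_\eps\rightharpoonup\na V$ weakly in $L^2(\Omega_T)$.
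\end{lemma}

\begin{proof}
Lemmas \ref{lem.lap} and \ref{lem.m} give $\|\na\vartheta_\eps\|_{L^2(\Omega)}^2\le C\cD_\eps/A^2$, and $\vartheta_\eps(t)$ vanishes on a set of measure $c$. Hence $\vartheta_\eps\to0$ in $L^2(0,T;H^1(\Omega))$. Since $\vartheta_\eps=1$ on $\{u_\eps\ge1-c_*\}$, we have $|(1-\vartheta_\eps)\na v_\eps|\le C|I_\eps|$. Thus $(1-\vartheta_\eps)v_\eps$ is bounded in $L^2(0,T;H^1(\Omega))$. It converges to $V$ in $L^2(0,T;H^1(\Omega)')$ and, by interpolation, in $L^2(\Omega_T)$. All claims follow.
\end{proof}

\section{The limit $\eps\to0$}\label{sec.limit}

By \eqref{4.wells} and Lemma \ref{lem.v}, the limit in \eqref{1.u} gives
\begin{equation}\label{5.U}
 \pa_tU+\diver J=r:=(1-b)Uh_0(V)\quad\mbox{in }L^2(0,T;H^1(\Omega)').
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the duality between $H^1(\Omega)'$ and $H^1(\Omega)$.

\begin{lemma}[Complementarity]\label{lem.comp}
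It holds that $\Pi\in L^2(0,T;H^1(\Omega))$, $\Pi(b-U)=0$, and
\begin{equation}\label{5.bounds}
 |\na\Pi|\le M(b)^{-1/2}\bar\jmath,\qquad|J|\le M(b)^{1/2}\bar\jmath\quad\mbox{a.e.\ in }\Omega_T .
\end{equation}
Moreover, for a.e.\ $t$,
\begin{equation}\label{5.orth}
 \langle\pa_tU(t),\xi\rangle=0\quad\mbox{for all }0\le\xi\in H^1(\Omega)\mbox{ with }\xi(b-U(t))=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.unif}, $z_{1,\eps}\to0$ in $L^1(\Omega_T)$, so the first bound in \eqref{5.bounds} follows from \eqref{3.grad}. The second one holds because $(M(u_\eps)-M(b))_+\to0$ in measure, by \eqref{4.wells}.

On $\{\pi_\eps>0\}$, we have $|u_\eps-b|^3\le CF(u_\eps)$. H\"older's inequality yields
\begin{equation}\label{5.err}
 \int_{\Omega_T}|u_\eps-b|\pi_\eps\,dxdt\le CA^{-1/3}\|\pi_\eps\|_{L^1(0,T;L^{3/2}(\Omega))}\to0 .
\end{equation}
For fixed $s>0$, the functions $\zeta_s*u_\eps$ converge uniformly to $\zeta_s*U$, while $\|\pi_\eps-\zeta_s*\pi_\eps\|_{L^1(\Omega_T)}\le Cs$. Hence $\int_{\Omega_T}\pi_\eps u_\eps\,dxdt\to\int_{\Omega_T}\Pi U\,dxdt$. Together with \eqref{5.err}, this shows that the nonnegative function $\Pi(b-U)$ has integral zero.

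Finally, $U:(0,T)\to H^1(\Omega)'$ is differentiable at a.e.\ $t$. For $\xi$ as in \eqref{5.orth}, the function $s\mapsto\int_\Omega\xi U(s)dx$ attains its maximum at $s=t$, so its derivative vanishes there.
\end{proof}

\begin{lemma}[Vanishing of the energy and identification of $J$]\label{lem.J}
We have $\cE_\eps(t)\to0$ for all $t\in[0,T]$ and $J_\eps\to J=-M(b)\na\Pi$ strongly in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
Let $\overline\cE(t)=\limsup_{\eps\to0}\cE_\eps(t)\le C$. We insert \eqref{3.prod} into \eqref{1.ei}. As $h_0(v_\eps)$ is bounded and converges in measure, and $\pi_\eps$ converges weakly in $L^1(\Omega_T)$, the product $M(b)h_0(v_\eps)\pi_\eps$ converges weakly in $L^1(\Omega_T)$ to $M(b)h_0(V)\Pi=r\Pi$. By \eqref{5.err}, (A1), (A2), and Fatou's lemma,
$$
 \limsup_{\eps\to0}\Big(\cE_\eps(t)+\int_0^t\cD_\eps ds\Big)\le\int_0^t\int_\Omega r\Pi\,dxds+C\int_0^t\overline\cE ds .
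$$
We test \eqref{5.U} with $\Pi$ and use \eqref{5.orth} and \eqref{5.bounds}:
\begin{equation}\label{5.chain}
 \int_0^t\int_\Omega r\Pi\,dxds=-\int_0^t\int_\Omega J\cdot\na\Pi\,dxds\le\int_0^t\int_\Omega\bar\jmath^{\,2}dxds\le\liminf_{\eps\to0}\int_0^t\cD_\eps ds .
\end{equation}
Therefore $\overline\cE(t)\le C\int_0^t\overline\cE ds$, and Gronwall's lemma gives $\overline\cE=0$.

It follows that $\limsup_{\eps\to0}\int_0^T\cD_\eps ds$ is bounded by the left-hand side of \eqref{5.chain} at $t=T$, so all inequalities in \eqref{5.chain} are equalities. This means that $|j_\eps|\to\bar\jmath$ strongly in $L^2(\Omega_T)$ and $-J\cdot\na\Pi=\bar\jmath^{\,2}$ a.e. In view of \eqref{5.bounds}, the latter is only possible if $J=-M(b)\na\Pi$ and $|J|^2=M(b)\bar\jmath^{\,2}$. Finally,
$$
 \limsup_{\eps\to0}\|J_\eps\|^2_{L^2(\Omega_T)}\le M(b)\|\bar\jmath\|_{L^2(\Omega_T)}^2=\|J\|^2_{L^2(\Omega_T)},
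$$
which implies the strong convergence.
\end{proof}

With $\chi=U/b$ and $P=(1-b)\Pi$, we have $J=-b\na P$, and \eqref{5.U} becomes \eqref{1.HS}. It remains to show that $\chi$ is a characteristic function. We use the time-integrated pressure, as in \cite{ElJa81,MPQ17}.

\begin{lemma}[Absence of mushy regions]\label{lem.patch}
The function $\chi$ is nondecreasing in time, and $\chi(t)\in\{0,1\}$ a.e.\ in $\Omega$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\xi\ge0$ be smooth and let $s>0$. We apply \eqref{5.orth} to $\xi\min\{1,P/s\}$ and then use \eqref{1.HS}:
$$
 \langle\pa_t\chi,\xi\rangle=\langle\pa_t\chi,\xi(1-P/s)_+\rangle\ge-\int_\Omega(1-P/s)_+\na P\cdot\na\xi\,dx .
$$
The right-hand side vanishes as $s\to0$, since $\na P=0$ a.e.\ on $\{P=0\}$. Hence $\chi$ is nondecreasing in time.

Now fix $t$, and set $S(t)=\{\chi(t)<1\}$ and $Y=\int_0^tP\,ds$. Then
$$
 \Delta Y=\chi(t)-\mathrm{1}_{E^0}-(1-b)\int_0^t\chi h_0(V)ds\in L^\infty(\Omega),
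$$
so $Y\in H^2(\Omega)$. By monotonicity, $S(t)\subset S(s)$ for $s\le t$, up to null sets. Thus $Y=0$ and $\mathrm{1}_{E^0}=0$ a.e.\ on $S(t)$, and consequently $\Delta Y=0$ a.e.\ on $S(t)$. Integration over $S(t)$ gives
$$
 \int_{S(t)}\chi(t)dx\le C\int_0^t\int_{S(s)}\chi(s)dxds .
$$
By Gronwall's lemma, $\chi(t)=0$ a.e.\ on $S(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Set $E(t)=\{\chi(t)=1\}$. The weak convergence $u_\eps(t)\rightharpoonup b\chi(t)$ and \eqref{4.wells} give
$$
 \int_\Omega u_\eps(t)^2dx\to b^2\int_\Omega\chi(t)dx=\int_\Omega(b\chi(t))^2dx .
$$
So $u_\eps(t)\to b\chi(t)$ strongly in $L^2(\Omega)$ for every $t$, and hence in $L^2(\Omega_T)$. By Lemma \ref{lem.v},
$$
 \sqrt{1-u_\eps}\,I_\eps=(1-u_\eps)(1-\vartheta_\eps)\na v_\eps+\vartheta_\eps\sqrt{1-u_\eps}\,I_\eps\rightharpoonup(1-b\chi)\na V
$$
weakly in $L^1(\Omega_T)$, and $u_\eps g_0(v_\eps)\to b\chi g_0(V)$ in $L^1(\Omega_T)$. This proves \eqref{1.V}. The remaining convergences are contained in Lemmas \ref{lem.v} and \ref{lem.J}. A diagonal argument provides one subsequence for all $T<T^*$. Since $b|E(t)|=\mathsf m(t)$ and $\mathsf m$ is continuous, we have $|E(t)|\to1$ as $t\to T^*$ if $T^*<\infty$.
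\end{proof}

\begin{remark}[Existence of weak solutions]\label{rem.ex}\rm
Suppose in addition that $u_\eps^0$ is bounded away from $0$ and $1$, that $g_0$ and $h_0$ are nondecreasing, that $g_0(0)=0$, and that $h_0\in C^1([0,1])$. Then the construction of \cite[Theorem 1]{HeJu23} applies, and it is the same on the torus and with the present coefficients. Its approximate solutions $(u_n,v_n)$ exist for all times. The bounds on $j$ and $I$ in Definition \ref{def.weak} follow by weak lower semicontinuity from \cite[Lemmas 6 and 7]{HeJu23}, and the weak formulations of the fluxes give the local identities in (ii).

Inequality \eqref{1.ei} is the limit of the energy identity in the proof of \cite[Lemma 7]{HeJu23}. Indeed, the approximate production terms $h_n$ are bounded in $L^2(0,T;H^1(\Omega))$ and converge weakly \cite[Lemma 12]{HeJu23}, while $u_n$ converges strongly in this space. The product of $h_n$ with the derivative of the truncated potential is bounded by $C\sqrt{M(u_n)_+}$, so the set $\{M(u)=0\}$ does not contribute to its limit.
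\end{remark}

\begin{remark}[Range of the parameters]\label{rem.range}\rm
Let $0<|E^0|<1$ and $\Psi'=\sqrt{2F}$. Young's and Poincar\'e's inequalities give $\cE(u_\eps^0)\ge A\eps\|\na\Psi(u^0_\eps)\|_{L^1(\Omega)}\ge cA\eps$. So (A2) forces $A\eps\to0$, and for $A\eps$ of order one, surface tension enters the limit \cite{Gla03,KrLa22}. For $d=2$, Assumption (A1) therefore covers the whole range of large mobilities with vanishing surface tension, up to the factor $(\log A)^2$. The case $d=1$ is included under the same condition. For $d=3$, we need $A\log A\ll\eps^{-1/2}$. The loss comes from estimating the error at each contact point by the dissipation in a ball of radius $R$. The remaining range of $A$ in three dimensions is left open.
\end{remark}

\begin{remark}[Generalizations]\rm
If $h_0\le\gamma g_0$ for some $\gamma>0$, then $\int_\Omega(u_\eps+\gamma v_\eps)dx$ is nonincreasing. Hence $T^*=\infty$ whenever $b|E^0|+\gamma\int_\Omega v^0dx<b$.

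The assumption that the initial limit is a characteristic function was first used in Lemma \ref{lem.patch}. If $\cE(u^0_\eps)\to0$ and $u^0_\eps$ converges weakly to any function with mean less than $b$, then the energy still vanishes and \eqref{1.HS} holds with $0\le\chi\le1$. In this case, our argument does not identify the effective diffusivity of the substrate in $\{0<\chi<1\}$. Curved boundaries and the uniqueness of solutions to the coupled problem \eqref{1.HS}--\eqref{1.V} are not addressed here.
\end{remark}

\end{document}
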